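\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\title{Sharper Proportionality Guarantees for Couples and Small Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible goods that are divided among groups whose members share a bundle but value it differently.
G\"olz and Yaghoubizade showed that groups of size at most $k$ admit an allocation that is fractionally Pareto optimal (fPO) and proportional up to $k$ goods (PROP$k$).
We lower the number of goods from $k$ to $\floor{k/2}+1$, again in polynomial time.
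For groups of three, this gives PROP2, which is optimal.
We show that PROP2 is also optimal for couples, because PROP1 and fPO can be incompatible.

The same authors conjectured that PROP1 alone can be achieved for any number of couples.
We prove this for bivalued, and in particular binary, valuations.
We also prove it, together with fPO, for arbitrary additive valuations if there are at most three types of couples.
The general conjecture remains open.
\end{abstract}

\section{Introduction}
Five flats, each shared by three students, are dividing the furniture of a dormitory that is closing down.
Every piece goes to one flat, where all three residents will use it.
Residents disagree about what matters: one wants desks, another a sofa, and the third anything for the kitchen.
We assume that each resident's value for a set of pieces is the sum of her values for the individual pieces.

A resident finds the outcome \emph{proportional} if her flat receives at least a fifth of the total value in her eyes.
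Since furniture cannot be cut, this may be impossible.
We therefore ask for \emph{proportionality up to $c$ goods} (PROP$c$), meaning that she would reach her share after adding at most $c$ further pieces.
We would also like the outcome to be efficient.
It is \emph{fractionally Pareto optimal} (fPO) if no reallocation helps someone and hurts no one, even if pieces may be split.

For individuals, PROP1 and fPO can be achieved together~\cite{AMS20}.
The main theorem of G\"olz and Yaghoubizade~\cite{GY} extends this to groups: there is an fPO allocation that is PROP$i$ for the $i$-th member of every group, and hence PROP$k$ if groups have size at most $k$.
They also show that PROP1 can fail for five groups of three, and they conjecture that it never fails for couples.
For our students, the best possible guarantee could thus be two goods or three.
For couples, it could be one or two.
This leads to the question we study:
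\begin{quote}
\emph{By how many goods must proportionality be relaxed for couples and other small groups, especially if the allocation should also be efficient?}
\end{quote}

\subsection{Our Techniques and Results}
In Section~\ref{sec:round}, we show that an fPO and PROP$(\floor{k/2}+1)$ allocation can always be found in polynomial time.
Like the algorithm of~\cite{GY}, ours rounds a fractional allocation iteratively.
The new ingredient is that we do not simply drop the constraints of a group that has few fractional goods left.
We replace all of them by a chain of counting constraints, which does not depend on the valuations and protects all members at once.

For triples, the result is PROP2, which matches the lower bound of~\cite{GY}.
In Section~\ref{sec:lower}, we give twelve couples for which no allocation is both PROP1 and fPO.
Together, these results determine the best guarantee compatible with fPO for groups of size two and three.

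Section~\ref{sec:couples} turns to the conjecture.
For couples, our rounding method has only one local obstruction, which involves three goods.
We resolve this obstruction when there are three couples, and deduce PROP1 and fPO for any number of couples of at most three types.
With a different argument, based on Hall's theorem, we prove the conjecture for any number of couples in which each agent uses at most two distinct values.
Table~\ref{tab} summarizes the results.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
setting & previous guarantee & this paper\\
\midrule
groups of size $\le k$, with fPO & PROP$k$ \cite{GY} & PROP$(\floor{k/2}+1)$\\
triples, with or without fPO & PROP3 \cite{GY} & PROP2, optimal\\
couples, with fPO & PROP2 \cite{GY} & PROP2 is optimal\\
at most three types of couples, with fPO & PROP2 \cite{GY} & PROP1, optimal\\
couples with bivalued valuations & PROP2 \cite{Bu} & PROP1, optimal\\
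\bottomrule
\end{tabular}
\caption{Guarantees that hold for all agents and any number of groups.}
\label{tab}
\end{table}

\subsection{Related Work}
Most work on proportionality for groups is asymptotic.
Following the discrepancy approach of Manurangsi and Suksompong~\cite{MS22}, Manurangsi and Meka~\cite{MM26} show that $\Theta(\sqrt k)$ goods are necessary and sufficient for groups of size $k$.
Shekhovtsov et al.~\cite{SSCK} give nearly tight bounds for groups of unequal sizes.
For large groups, these bounds are stronger than ours.
They are stated up to unspecified constants and without efficiency, so they do not decide the case of couples or triples.
Envy-freeness behaves very differently: for $n$ couples, it may have to be relaxed by $\Omega(\sqrt n)$ goods~\cite{DlT}.

Bu et al.~\cite{Bu} study a model equivalent to couples and obtain PROP2 for personalized bivalued valuations.
For binary valuations, \cite{GY} obtain PROP1 if there are three couples or if all agents approve equally many goods.
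Corollary~\ref{cor:bivalued} strengthens all three results.

We borrow several ideas.
The linear program, and the way it preserves fPO, come from~\cite{GY}.
So does the idea of saving one fractional variable by a suitable objective, which they use for two couples.
Counting tight constraints at a vertex is standard~\cite{BF81,LRS11}.
Constraints on the prefixes of a sorted list go back to Shmoys and Tardos~\cite{ST93} and Budish et al.~\cite{BCKM13}, who sort by size or value.
In Section~\ref{sec:round}, we sort by fractional weight instead.

\section{Preliminaries}
We use the model and notation of~\cite{GY}.
There is a set $M$ of $m$ goods and a set $\G$ of $n\ge2$ groups.
Group $g$ has $|g|\geq 1$ members, and its $i$-th member $(g,i)$ has a nonnegative additive valuation $u_{gi}$.
A \emph{couple} is a group of size two.
For $y\in[0,1]^M$ and $S\subseteq M$, we write $u(y)=\sum_\alpha y_\alpha u(\alpha)$ and call $y(S)=\sum_{\alpha\in S}y_\alpha$ the \emph{weight} of $S$.

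A \emph{fractional allocation} is a vector $x\in[0,1]^{M\times\G}$ with $\sum_g x_{\alpha g}=1$ for every good $\alpha$.
We write $x_g$ for the fractional bundle of $g$, and $F_g=\{\alpha:0<x_{\alpha g}<1\}$ for its set of \emph{fractional goods}.
An \emph{allocation} is a partition $\{B_g\}_{g\in\G}$ of $M$, which we identify with a $0/1$ vector.
It is \emph{balanced} if bundle sizes differ by at most one.
It is a \emph{rounding} of $x$ if $\alpha\in B_g$ implies $x_{\alpha g}>0$.

A bundle $B$ is \emph{within $c$ goods} of a target $\tau$ for valuation $u$ if $u(B\cup S)\ge\tau$ for some $S\subseteq M\setminus B$ with $|S|\le c$.
An allocation is \emph{PROP$c$} for $(g,i)$ if $B_g$ is within $c$ goods of $u_{gi}(M)/n$ for $u_{gi}$.
A fractional allocation is \emph{fPO} if no fractional allocation gives every agent at least as much utility and some agent more.

\begin{proposition}[{\cite[Appendix C]{GY}}]\label{prop:fpo}
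Every rounding of an fPO fractional allocation is fPO.
\end{proposition}

We use two standard tests for being within a few goods of a fractional bundle.
They are proved in Appendix~\ref{app:tests}.
A \emph{prefix} of a list is the set of its first $j$ entries, for some $j$.

\begin{lemma}\label{lem:tests}
Let $y\in[0,1]^M$, let $B\subseteq M$, and let $u$ be a valuation.
\begin{enumerate}
\item[(a)] If $y(M\setminus B)\le c$ for an integer $c$, then $B$ is within $c$ goods of $u(y)$.
\item[(b)] Let $F\subseteq M$ be listed by nonincreasing value, and let $B$ contain every good $\alpha\notin F$ with $y_\alpha>0$. If $|B\cap P|\ge y(P)-1$ for every prefix $P$ of $F$, then $B$ is within one good of $u(y)$.
\end{enumerate}
\end{lemma}

\paragraph{Linear Programming.}
A \emph{basic feasible solution} (BFS) of a polytope is a feasible point at which the tight constraints have full rank.
Every linear function attains its maximum over a nonempty polytope at a BFS, and such a BFS can be found in polynomial time~\cite{Schrijver}.

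As in~\cite{GY}, we start from a fractional allocation $x^0$ that maximizes the sum of all utilities subject to $u_{gi}(x_g)\ge u_{gi}(M)/n$ for all agents.
This program is feasible by equal division.
Its optimum $x^0$ is fPO, since a Pareto improvement would be feasible and have a larger objective value.

\section{Almost PROP Allocations for Small Groups}

\subsection{Existence of PROP$(\floor{k/2}+1)$ with fPO}\label{sec:round}
The algorithm of~\cite{GY} drops the constraint of a group's $k$-th member once the group's fractional goods have weight at most $k$.
Its analysis allows this member to lose all of that weight.
We want to make sure that the group keeps a good part of it.

Our algorithm maintains a fractional allocation $x$, initially $x^0$.
Entries of $x$ that are $0$ or $1$ are \emph{frozen} and never change again, so the final allocation is a rounding of $x^0$.
Initially, all groups are \emph{open}.
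To \emph{close} a group $g$, we record its current bundle $y^g:=x_g$ and choose a list $L_g$ of the goods currently in $F_g$.
Let $\Pol$ be the polytope of fractional allocations $z$ that agree with the frozen entries and satisfy
\begin{align}
u_{gi}(z_g)&\ge u_{gi}(x^0_g) &&\text{for every agent $(g,i)$ of an open group,}\label{eq:open}\\
z_g(P)&\ge\floor{y^g(P)} &&\text{for every closed group $g$ and prefix $P$ of $L_g$.}\label{eq:closed}
\end{align}
We always have $x\in\Pol$, which is clearly preserved when a group is closed.
In particular, the recorded bundle satisfies $u_{gi}(y^g)\ge u_{gi}(x^0_g)$ for all members of $g$.

A \emph{step} updates $x$ as follows.
If some group is open, we pick one agent of an open group and delete her constraint from $\Pol$.
We then replace $x$ by a BFS of the resulting polytope that maximizes her utility.
Since the old $x$ was feasible, the new one satisfies the deleted constraint too, and so lies in $\Pol$.
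If all groups are closed, we replace $x$ by any BFS of $\Pol$.
In both cases, we freeze the entries that have become $0$ or $1$.

\begin{lemma}\label{lem:count}
Consider $x$ right after a step. If some group is open, then
\[
\sum_{g\text{ open}}|F_g|\le 2\sum_{g\text{ open}}|g|-2.
\]
If all groups are closed, then $x$ is integral.
\end{lemma}
\begin{proof}
Let $E$ be the set of fractional entries of $x$, so $|E|=\sum_g|F_g|$.
Tight bounds and freezing constraints involve only entries outside $E$.
Since $x$ is a BFS, the other tight constraints have rank $|E|$ when restricted to $E$.
We bound their contributions to this rank.

A good with a fractional entry has at least two of them.
Hence, the constraints $\sum_g z_{\alpha g}=1$ contribute at most $|E|/2$.

For a closed group $g$, the tight constraints in~\eqref{eq:closed} restrict to nested subsets of $F_g$ with integer weight.
Let $Q_1\subsetneq\dots\subsetneq Q_s$ be the distinct nonempty ones, and let $Q_0=\emptyset$.
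Each $Q_j\setminus Q_{j-1}$ is a nonempty set of fractional goods with integer weight, so it has at least two elements.
Thus, $g$ contributes at most $s\le|Q_s|/2\le|F_g|/2$.

If some group is open, then the step used $\sum_{g\text{ open}}|g|-1$ constraints of type~\eqref{eq:open}. Therefore,
\[
|E|\le\frac{|E|}2+\sum_{g\text{ closed}}\frac{|F_g|}2+\sum_{g\text{ open}}|g|-1,
\]
which rearranges to the first claim.

If all groups are closed and $E\ne\emptyset$, then rank $|E|$ requires equality in all the bounds above.
The rows we counted must then be linearly independent, and $Q_s=F_g$ whenever $F_g\neq\emptyset$.
But the rows of the sets $F_g$ sum to the all-ones vector on $E$, and so do the rows of the goods.
This is a contradiction.
\end{proof}

It remains to choose the lists.
The members of a group may have very different valuations, but by Lemma~\ref{lem:tests}(a), all of them are protected if the group loses little weight.
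We therefore list the heaviest goods first.

\begin{lemma}\label{lem:weight}
Let $\alpha_1,\dots,\alpha_d$ be goods with weights $1\geq y_1\ge\dots\ge y_d\ge0$.
If $|B\cap P|\ge\floor{y(P)}$ for every prefix $P$ of this list, then the listed goods outside $B$ have weight at most $(d+3)/4$.
\end{lemma}
\begin{proof}
Assume $d\ge1$, set $y_{d+1}=0$, and let $P_j=\{\alpha_1,\dots,\alpha_j\}$.
The listed goods inside $B$ have weight
\[
\sum_{j=1}^d(y_j-y_{j+1})\,|B\cap P_j|\ \ge\ \sum_{j=1}^d(y_j-y_{j+1})\,\bigl(y(P_j)-1\bigr)\ =\ \sum_{j=1}^d y_j^2-y_1.
\]
Subtracting this from $\sum_j y_j$, those outside $B$ have weight at most
\[
y_1(2-y_1)+\sum_{j=2}^d y_j(1-y_j)\le1+\frac{d-1}4.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Every instance has an fPO allocation that is PROP$(\floor{|g|/2}+1)$ for all members of every group $g$.
Such an allocation can be computed in polynomial time.
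\end{theorem}
\begin{proof}
While some group is open, we perform a step.
By Lemma~\ref{lem:count}, some open group $g$ then has $|F_g|\le2|g|-1$.
We close this group, listing $F_g$ by nonincreasing $x_{\alpha g}$.
Once all groups are closed, a last step yields an allocation $\{B_g\}_{g\in\G}$ in $\Pol$.
It is a rounding of $x^0$, and hence fPO by Proposition~\ref{prop:fpo}.

Fix a group $g$.
Its bundle contains all goods with $y^g_\alpha=1$, because these entries were frozen.
By~\eqref{eq:closed} and Lemma~\ref{lem:weight},
\[
y^g(M\setminus B_g)\le\frac{(2|g|-1)+3}{4}=\frac{|g|+1}{2}\le\floor{|g|/2}+1.
\]
By Lemma~\ref{lem:tests}(a), each member is within $\floor{|g|/2}+1$ goods of $u_{gi}(y^g)\ge u_{gi}(x^0_g)\ge u_{gi}(M)/n$.

After computing $x^0$, we solve $n+1$ linear programs.
Their data consist of the input values, the fixed targets $u_{gi}(x_g^0)$, and integers of absolute value at most $m$.
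The running time is therefore polynomial.
\end{proof}

Since the rounding works for any $x^0$, the theorem extends to unequal entitlements.
Note that it improves the guarantee for the worst-off member of a group.
It does not retain the PROP$i$ guarantee of~\cite{GY} for members with $i\le|g|/2$.

\subsection{Impossibility of PROP1 with fPO for Couples}\label{sec:lower}
For couples, both Theorem~\ref{thm:main} and the theorem of~\cite{GY} give PROP2.
We now show that no efficient allocation rule can do better.

\begin{theorem}\label{thm:lower}
There is an instance with $12$ couples and $20$ goods in which no allocation is both PROP1 and fPO.
\end{theorem}
\begin{proof}
Split the couples into three blocks of four, and number the couples in each block from $1$ to $4$.
For every pair of couples in a block, create a good that is \emph{attached} to these two couples.
The goods for $\{1,2\}$ and $\{3,4\}$ are red, those for $\{1,3\}$ and $\{2,4\}$ are blue, and those for $\{1,4\}$ and $\{2,3\}$ are purple.
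Add one red and one blue good that are attached to no one.
Every couple has the following values:
\begin{center}
\begin{tabular}{ccccccc}
\toprule
&\multicolumn{3}{c}{attached to $g$}&\multicolumn{3}{c}{not attached to $g$}\\
valuation&red&blue&purple&red&blue&purple\\
\midrule
$u_{g1}$&$26$&$1$&$26$&$25$&$0$&$25$\\
$u_{g2}$&$1$&$26$&$26$&$0$&$25$&$25$\\
\bottomrule
\end{tabular}
\end{center}
Each agent's proportional share is $(13\cdot25+3)/12>27$.

Fix a PROP1 allocation.
Every couple must receive a red or purple good, since its first agent could otherwise reach at most $1+26$.
There are $13$ such goods, so one couple $g_1$ receives two and every other couple receives exactly one.
Likewise, one couple $g_2$ receives two goods that are blue or purple, and every other couple receives exactly one.
Let $t_g$ be the number of goods in $B_g$ that are attached to $g$.
Then $(g,i)$ has utility $25+t_g$, plus another $25$ if $g=g_i$.

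We claim that $\sum_g t_g\le17$.
Otherwise, all $18$ attached goods go to couples they are attached to.
Consider a block that contains neither $g_1$ nor $g_2$.
Its two purple goods go to two different couples of the block, and these couples receive nothing else.
The good attached to both of these couples is red or blue, and neither of them receives it.
This contradiction proves the claim.

We now construct a Pareto improvement.
Give every couple half of its attached red good, half of its attached blue good, and $11/25$ of its attached purple good.
Give the unattached red good to $g_1$ and the unattached blue good to $g_2$.
This leaves $3/25$ of each of the six purple goods, so $18/25$ in total.
By the claim, this is enough to give every couple a further amount $(t_g+1/12)/25$ of purple goods, and we distribute any rest arbitrarily.
Apart from the unattached goods, which give $25$ to $(g_1,1)$ and to $(g_2,2)$, each agent $(g,i)$ gets at least
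\[
13+\frac12+26\cdot\frac{11}{25}+t_g+\frac1{12}=24.94+\frac1{12}+t_g>25+t_g.
\]
Every agent is strictly better off, so the allocation is not fPO.
\end{proof}

Recall from~\cite{GY} that PROP1 allocations need not exist for $n\ge5$ groups of three.
We conclude:

\begin{corollary}
For $k\in\{2,3\}$, the least $c$ such that every instance with groups of size at most $k$ has an fPO and PROP$c$ allocation is $c=2$.
For $k=3$, this remains true without fPO.
\end{corollary}

\section{PROP1 Among Couples}\label{sec:couples}
Theorem~\ref{thm:lower} does not refute the conjecture of~\cite{GY}, which asks only for PROP1.
In this section, we prove the conjecture for two classes of instances with arbitrarily many couples.

\subsection{Existence of PROP1 with Three Types of Couples}
By Lemma~\ref{lem:count}, some open couple has at most three fractional goods after each step.
We first determine when such a couple can be closed at a loss of only one good.

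Fix, for every agent, a strict ranking of the goods that is consistent with her valuation.
Call an open couple $g$ \emph{conflicted} if $F_g=\{\alpha,\beta,\gamma\}$ has three elements, the two partners' top pairs in $F_g$ are $\{\alpha,\beta\}$ and $\{\alpha,\gamma\}$, and
\begin{equation}\label{eq:conflict}
x_{\alpha g}+x_{\beta g}>1,\qquad x_{\alpha g}+x_{\gamma g}>1,\qquad x_g(F_g)<2.
\end{equation}
Say that a bundle \emph{satisfies} $g$ if it is within one good of $u_{gi}(x_g^0)$ for both partners.

\begin{lemma}\label{lem:conflict}
Let $g$ be an open couple with $|F_g|\le3$, and consider bundles that contain all goods with $x_{\alpha g}=1$.
\begin{enumerate}
\item[(a)] If $g$ is not conflicted, then it can be closed with a list such that every bundle obeying its constraints~\eqref{eq:closed} satisfies $g$.
\item[(b)] If $g$ is conflicted, then every bundle containing $\alpha$, or both $\beta$ and $\gamma$, satisfies $g$.
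\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:open} and Lemma~\ref{lem:tests}(b), it suffices that $|B\cap P|\ge x_g(P)-1$ for all prefixes $P$ of both partners' rankings of $F_g$.
This is trivial for prefixes of weight at most $1$.
In (b), every prefix has weight below $2$, and $B$ meets both top pairs, so the condition holds.

In (a), every list ensures the condition for $P=F_g$.
Only the top pairs in the case $|F_g|=3$ remain.
If $x_g(F_g)\ge2$, then every list ensures two of the three goods, and these meet both pairs.
Otherwise, since $g$ is not conflicted, some partner's top pair has weight at most $1$ or equals that of the other partner.
We then list $F_g$ by the other partner's ranking.
\end{proof}

Conflicted couples are thus the only obstruction.
With three couples, two conflicts must overlap, and this lets us resolve them together.

\begin{lemma}\label{lem:three}
For three couples, every fractional allocation $x^0$ has a rounding that satisfies all couples.
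It can be found in polynomial time.
\end{lemma}
\begin{proof}
We alternate between performing a step and closing a couple by Lemma~\ref{lem:conflict}(a).
If all couples get closed, a last step finishes the proof.
Otherwise, we reach a point right after a step at which $t\geq 1$ couples are open, and each of them is conflicted or has at least four fractional goods.
By Lemma~\ref{lem:count}, their sets of fractional goods have total size at most $4t-2$.
Hence, at least two couples $g$ and $h$ are conflicted.
Write $F_g=\{\alpha,\beta,\gamma\}$ and $F_h=\{\alpha',\beta',\gamma'\}$ as in~\eqref{eq:conflict}.

The third couple $f$ has $|F_f|\le10-6=4$ if it is open, and $|F_f|\le3$ if it is closed.
Every fractional good is shared by at least two couples, so $F_g\cap F_h=\emptyset$ would imply $|F_f|\ge6$.
Thus, there is a good $\delta\in F_g\cap F_h$.

We choose disjoint sets $S_g\in\{\{\alpha\},\{\beta,\gamma\}\}$ and $S_h\in\{\{\alpha'\},\{\beta',\gamma'\}\}$ with $x_f(S_g\cup S_h)<1$.

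\paragraph{Case $\alpha=\alpha'$.}
By symmetry, assume $x_{\alpha g}\ge x_{\alpha h}$, and take $S_g=\{\alpha\}$ and $S_h=\{\beta',\gamma'\}$.
By~\eqref{eq:conflict}, $x_{\beta'f}\le1-x_{\beta'h}<x_{\alpha h}$, and likewise $x_{\gamma'f}<x_{\alpha h}$. Therefore,
\[
x_f(S_g\cup S_h)<(1-x_{\alpha g}-x_{\alpha h})+2x_{\alpha h}\le1.
\]

\paragraph{Case $\alpha\ne\alpha'$.}
Take $S_g=\{\alpha\}$ and $S_h=\{\alpha'\}$.
If $\delta\ne\alpha$, then~\eqref{eq:conflict} gives $x_{\alpha f}\le1-x_{\alpha g}<x_{\delta g}$.
Similarly, $\delta\ne\alpha'$ implies $x_{\alpha'f}<x_{\delta h}$.
Hence, $x_{\alpha f}+x_{\alpha'f}$ is strictly smaller than
\[
x_{\delta g}+x_{\delta h}\ \text{ if }\delta\notin\{\alpha,\alpha'\},\qquad
x_{\delta f}+x_{\delta h}\ \text{ if }\delta=\alpha,\qquad
x_{\delta g}+x_{\delta f}\ \text{ if }\delta=\alpha'.
\]
Each of these sums is at most $1$.

\medskip
Give $S_g$ to $g$ and $S_h$ to $h$.
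Give every other good to $f$ if $f$ holds a positive fraction of it, and otherwise to any couple that does.
This is a rounding of $x^0$, and it satisfies $g$ and $h$ by Lemma~\ref{lem:conflict}(b).
Moreover, $x_f(M\setminus B_f)<1$.
If $f$ is open, it is satisfied by~\eqref{eq:open} and Lemma~\ref{lem:tests}(a).
If $f$ is closed, then every prefix $P$ of its list has $|B_f\cap P|>x_f(P)-1\ge\floor{y^f(P)}-1$.
So $B_f$ obeys~\eqref{eq:closed} and satisfies $f$.
The running time is bounded as in Theorem~\ref{thm:main}.
\end{proof}

Two couples have the same \emph{type} if they have the same pair of valuations.

\begin{theorem}\label{thm:types}
For any number of couples of at most three types, and in particular for any three couples, an fPO and PROP1 allocation exists and can be computed in polynomial time.
\end{theorem}

For three couples, this follows from Lemma~\ref{lem:three} and Proposition~\ref{prop:fpo}.
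In general, we merge the couples of each type, apply Lemma~\ref{lem:three}, and split each merged bundle by an edge coloring.
The proof is in Appendix~\ref{app:types}.

\subsection{Existence of PROP1 with Bivalued Valuations}
Suppose that each agent $(g,i)$ names a set $X_{gi}$ of goods and asks for a $1/n$ fraction of them, rounded down.
If all sets have size $n$, the requests can be met.
This is the theorem of Erd\H{o}s, Rubin, and Taylor~\cite{ERT} that the complete $n$-partite graph with parts of size two is $n$-choosable, and \cite{GY} use a similar argument for their special cases.
The method is to hand out commonly liked goods greedily and then apply Hall's theorem.

For sets of arbitrary sizes, we decide in advance how many commonly liked goods each couple will receive.
Its proportional number of such goods must be rounded up or down.
Rounding up strains the intersection of the partners' sets, whereas rounding down strains their union.
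The proof chooses the roundings so that neither is strained too often.

\begin{theorem}\label{thm:sets}
For $n$ couples and arbitrary sets $X_{g1},X_{g2}\subseteq M$, one can compute in polynomial time a balanced allocation with $|B_g\cap X_{gi}|\ge\floor{|X_{gi}|/n}$ for all agents $(g,i)$.
\end{theorem}
\begin{proof}
By shrinking the sets, assume that $|X_{g1}|=a_gn$ and $|X_{g2}|=b_gn$ for integers $a_g,b_g$.
Let $C_g=X_{g1}\cap X_{g2}$, and write $|C_g|=\ell_gn+r_g$ with $0\le r_g<n$.
We call $\ell_g$ the \emph{level} of $g$.
Note that $r_g>0$ implies $\ell_g<\min(a_g,b_g)$.

Go through the couples by nondecreasing $r_g$.
\emph{Promote} $g$ if fewer than $r_g$ couples of its level have been promoted so far.
This rule has two properties:
\begin{enumerate}
\item[(A)] For every level and every integer $t\ge0$, at most $t$ promoted couples of that level have $r_g\le t$. Indeed, the last such couple has fewer than $t$ such predecessors.
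\item[(B)] If $g$ is not promoted, then at least $r_g$ couples of level $\ell_g$ are promoted.
\end{enumerate}
Let $s_g=\ell_g+1$ if $g$ is promoted, and $s_g=\ell_g$ otherwise.
Since promoted couples have $r_g>0$, we always have $s_g\le\min(a_g,b_g)$.

Couple $g$ makes $s_g$ \emph{requests} for a good from $C_g$, $a_g-s_g$ requests for a good from $X_{g1}$, and $b_g-s_g$ requests for a good from $X_{g2}$.
If these are fewer than $\floor{m/n}$, it adds requests for a good from $M$ until it has $\floor{m/n}$.
Serving all requests with distinct goods gives the first partner at least $a_g$ goods from her set, and the second at least $b_g$ from hers.

For $T\subseteq M$, let $d_g(T)$ count the requests of $g$ whose set is contained in $T$.
By Hall's theorem, all requests can be served if $\sum_gd_g(T)\le|T|$ for all $T$.
Fix $T$, and write $|T|=qn+t$ with $0\le t<n$.
We bound $d_g(T)$ in each of the possible cases.
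\begin{itemize}
\item If $C_g\not\subseteq T$, then $d_g(T)=0$.
\item If $T$ contains $C_g$ but neither $X_{g1}$ nor $X_{g2}$, then $d_g(T)=s_g$ and $\ell_g\le q$. So $d_g(T)\le q+1$, and equality requires that
\begin{equation}\label{eq:one}
g\text{ is promoted},\qquad\ell_g=q,\qquad r_g\le t.
\end{equation}
\item If $T$ contains exactly one of $X_{g1}$ and $X_{g2}$, then $d_g(T)$ is $a_g$ or $b_g$, respectively, and is at most $q$.
\item If $T$ contains both sets, then $d_g(T)\le\max(q,\,a_g+b_g-s_g)$ and
\[
(a_g+b_g-\ell_g)\,n-r_g=|X_{g1}\cup X_{g2}|\le qn+t.
\]
Thus $a_g+b_g-\ell_g\le q+1$, with equality only if $r_g\ge n-t>0$. In that case, $q=a_g+b_g-\ell_g-1\ge a_g>\ell_g$. So again $d_g(T)\le q+1$, and equality requires that
\begin{equation}\label{eq:two}
g\text{ is not promoted},\qquad\ell_g<q,\qquad r_g\ge n-t.
\end{equation}
\end{itemize}
It now suffices to show that at most $t$ couples satisfy \eqref{eq:one} or~\eqref{eq:two}.
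If no couple satisfies~\eqref{eq:two}, this follows from (A).
If some couple $h$ does, then by (B) at least $r_h\ge n-t$ couples are promoted and have level $\ell_h<q$.
These couples satisfy neither \eqref{eq:one} nor~\eqref{eq:two}, which leaves at most $t$ couples that do.
Hence Hall's condition holds, and a bipartite matching serves all requests.

By the case $T=M$, every couple has now received $\floor{m/n}$ or $\floor{m/n}+1$ goods.
We give the remaining goods to distinct couples that hold $\floor{m/n}$ goods.
The resulting allocation is balanced.
\end{proof}

A valuation is \emph{bivalued} if it assigns at most two distinct values to the goods.
These values may differ from agent to agent.

\begin{corollary}\label{cor:bivalued}
For any number of couples with bivalued valuations, a balanced PROP1 allocation exists and can be computed in polynomial time.
\end{corollary}
\begin{proof}
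Apply Theorem~\ref{thm:sets} to each agent's set of highest-valued goods.
Fix an agent with values $p\ge p'\geq 0$, set $X$, and bundle $B$.
Her valuation is $u(S)=(p-p')|S\cap X|+p'|S|$.
If $B=M$, we are done.
Otherwise, form $B^+$ by adding one good to $B$, taken from $X\setminus B$ if possible.
Then $|B^+\cap X|\ge|X|/n$ and $|B^+|\ge m/n$, so $u(B^+)\ge u(M)/n$.
\end{proof}

For binary valuations, the theorem gives more than PROP1.
Each agent receives at least $\floor{u_{gi}(M)/n}$, which is her maximin share: the most she could secure by splitting the goods into $n$ bundles and taking the worst one.

\section{Conclusion}
We roughly halved the number of goods by which proportionality must be relaxed for an efficient allocation among small groups.
For couples and triples, the right number is exactly two.
For groups of four, we know only that it is two or three.

We did not settle whether PROP1 can always be achieved for couples once efficiency is dropped.
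Any counterexample needs at least four types of couples and an agent who uses at least three values.
Theorem~\ref{thm:lower} also restricts possible proofs: none can work by always rounding an fPO fractional allocation within its support.

\section*{Appendix}
\appendix
\section{Proof of Lemma~\ref{lem:tests}: Two Tests for Proportionality}\label{app:tests}
\begin{proof}
For (a), we have $u(y)\le u(B)+\sum_{\alpha\notin B}y_\alpha u(\alpha)$.
The coefficients in the last sum lie in $[0,1]$ and add up to at most $c$.
The sum is therefore at most the value of the $c$ best goods outside $B$, or of all these goods if there are fewer than $c$.

For (b), let $v_1\ge\dots\ge v_d$ be the values along the list, let $v_{d+1}=0$, and let $P_j$ be the prefix of length $j$.
Form $B^+$ by adding to $B$ the first listed good that it lacks, if there is one.
Each $P_j$ either lies in $B$ or contains the added good.
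In both cases, $|B^+\cap P_j|\ge y(P_j)$. Hence,
\[
u(B^+\cap F)=\sum_{j=1}^d(v_j-v_{j+1})\,|B^+\cap P_j|\ge\sum_{j=1}^d(v_j-v_{j+1})\,y(P_j)=\sum_{\alpha\in F}y_\alpha u(\alpha).
\]
Outside $F$, the bundle $B$ contains all goods of positive weight, so $u(B^+)\ge u(y)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:types}: Three Types of Couples}\label{app:types}
\begin{proof}
Averaging $x^0$ over the couples of each type preserves the constraints and the objective value of the program that defines it.
We may thus assume that couples of the same type have the same fractional bundle in $x^0$.

Merge the couples of each type into one couple, which holds the sum of their fractional bundles.
If there are fewer than three types, add dummy couples that hold nothing.
Apply Lemma~\ref{lem:three} to this fractional allocation.
A type with $r$ couples then receives a set $D$ that is within one good of $r\,u(M)/n$ for each of its two valuations $u$.
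Every good in $D$ has positive weight in $x^0$ for all $r$ couples.
So however we split $D$ among them, the result is a rounding of $x^0$, and it is fPO by Proposition~\ref{prop:fpo}.

If $r=1$, there is nothing to split, so let $r\ge2$.
For each of the two valuations, list $D$ by nonincreasing value and cut the list into consecutive segments of $r$ goods, where the last may be shorter.
Form a bipartite multigraph whose nodes are the segments of the two lists, and in which each good joins its two segments.
The maximum degree is at most $r$.
By K\H{o}nig's theorem, the edges can be properly colored with $r$ colors, in polynomial time.
Give one color class to each couple.
Each resulting bundle $B$ contains one good from every full segment.
Hence $|B\cap P|\ge\floor{|P|/r}$ for all prefixes $P$ of both lists.

Fix one of the two valuations $u$.
Let $D^+\supseteq D$ contain at most one additional good and satisfy $u(D^+)\ge r\,u(M)/n$.
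Insert the additional good into the list for $u$, keeping the list sorted.
Every nonempty prefix $P$ of the new list satisfies
\[
|B\cap P|\ge\floor{(|P|-1)/r}\ge|P|/r-1.
\]
Apply Lemma~\ref{lem:tests}(b) with $F=D^+$, and with $y$ equal to $1/r$ on $D^+$ and $0$ elsewhere.
It shows that $B$ is within one good of $u(D^+)/r\ge u(M)/n$, as required.
\end{proof}

\end{document}
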